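\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mr}{Main Result}
\newtheorem*{coroll}{Corollary}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\dev}{dev}
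\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Td}{Td}

\title{Orbit spaces of compact contact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Contact groupoids, Jacobi bundles, integral projective structures, invariant polynomials.}
\subjclass{53D17, 53D35, 22A22, 57N16}

\begin{abstract}
We determine which integral projective orbifolds are orbit spaces of compact, source-connected, co-orientable contact groupoids. The answer is expressed in terms of the polynomials preserved by the holonomy.
\end{abstract}

\maketitle

\section*{Introduction}

The work of Zung and of Crainic, Fernandes and Mart\'inez Torres shows that the orbit space of a proper symplectic groupoid is an integral affine orbifold. This orbifold controls much of the geometry of the underlying Poisson manifold (see \cite{zung,PMCT1,PMCT2,PMCT3}). Compact examples with prescribed orbit space have been built from K3 surfaces (see \cite{mt,zwaan}).

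In \cite{ASS}, Angulo, Salazar and Sepe propose a parallel theory for {\bf contact groupoids} and the Jacobi bundles that they induce. They prove that compact contact groupoids have no non-trivial deformations, describe three families of examples, and indicate that integral {\em projective} structures should replace integral affine ones. This leaves the question of which compact contact groupoids there are. In this paper we answer it at the level of orbit spaces.

An integral projective orbifold $B$ is modelled on the sphere of rays in $\R^{n+1}$, with changes of charts in $\GL_{n+1}(\Z)$. A {\bf polynomial on $B$} is a homogeneous polynomial on $\R^{n+1}$ that is invariant under the holonomy of $B$. We call $B$ a {\bf reflection orbifold} if its local groups are generated by reflections. The following is Theorem \ref{thm:main}.

\begin{mr}
A compact connected integral projective orbifold $B$ is the orbit space of a compact, source-connected, co-orientable contact groupoid if and only if at least one of the following holds:
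\begin{itemize}
\item[{\rm (P)}] $B$ carries a nowhere vanishing polynomial of positive degree;
\item[{\rm (R)}] $B$ is a reflection orbifold whose singular locus is the zero set of a polynomial.
\end{itemize}
Moreover, the groupoid can be chosen so that its source fibers have first Betti number zero if and only if {\rm (P)} holds.
\end{mr}

No assumption is made on the regularity of the groupoid, on the holonomy, or on the developing map. Condition (R) covers manifolds and spherical Weyl chambers, which correspond to the first two families in \cite[Section 5]{ASS}. Condition (P) gives many new examples. It holds, for instance, for the compact hyperbolic orbifolds defined by integral quadratic forms. The two conditions are nonetheless very restrictive, as the convex case shows (see Corollary \ref{cor:convex}).

\begin{coroll}
Let $B$ be a compact integral projective orbifold that is uniformized by an indecomposable properly convex cone. Then $B$ is the orbit space of a groupoid as above with non-zero Jacobi bracket if and only if the cone is symmetric.
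\end{coroll}

In particular, we find orbifolds that are not orbit spaces at all, although they are finitely covered by manifolds that are (see Example \ref{ex:KV}).

The sufficiency of (P) rests on the following result in linear algebra (see Theorem \ref{thm:pencil}).

\begin{theor}
Let $P$ be a homogeneous polynomial of positive degree on $\C^N$ with no zeros on a compact set $\mathcal{K}$. There exist a non-zero representation $\mathcal{H}$ of $\SL_N(\C)$ and a linear map $A : \C^N \to \End(\mathcal{H})$, equivariant under the stabilizer of $P$, such that $A(\xi)$ is invertible for all $\xi \in \mathcal{K}$.
\end{theor}

For quadratic forms, Clifford multiplication plays the role of $A$, as in the Kuga--Satake construction \cite{KS}. In higher degree, linear matrices satisfying $A(\xi)^d = P(\xi)$ are classical if no equivariance is required (see \cite{childs,BH}). Equivariant determinantal representations with {\em affine} entries are studied in \cite{LR}. We need both linearity and equivariance, and the stabilizer of $P$ need not be reductive. We obtain them by Berezin--Toeplitz quantization on a flag manifold.

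We do not settle the source-simply connected case. The Main Result shows that (P) is necessary there, but the source fibers that we construct from (P) are aspherical. \\

The proof of necessity starts from the Duistermaat--Heckman polynomial of the symplectization (see \cite{DH,PMCT3}). We factor it as a product of coroots times a nowhere vanishing polynomial $q$. If $q$ is not constant, then (P) holds. If $q$ is constant, we show that the relevant covers of the regular leaves have Todd genus one. This forces all isotropy groups to be connected, and (R) follows. This step uses Bott--Samelson towers \cite{BS}, and is modelled on the characterization of flag varieties in \cite{OSWW}.

For sufficiency, in case (R) we glue pieces of the cosphere bundles of several compact Lie groups. In case (P) we use the above Theorem to build torus bundles over flat manifolds that are fat, in the sense of Weinstein, along the image of the developing map (see \cite{weinstein,lerman}). We then take their gauge groupoids.

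\subsection*{Outline}
Section \ref{sec:orbit} describes the integral projective structure on the orbit space, which comes from the local normal form for proper symplectic groupoids. Section \ref{sec:volume} contains the obstructions and Section \ref{sec:constructions} the constructions; they are independent of each other. They are combined in Section \ref{sec:main}, and examples are discussed in Section \ref{sec:examples}. Appendix \ref{app:free} contains a lemma on free actions on flat manifolds.

\subsection*{Conventions}
A lattice is a finitely generated free abelian group. If $F$ is a lattice, $F^*$ is the dual lattice and $F_\R := F \otimes \R$. Lie groupoids are Hausdorff, have connected base, and have source map $s$. From now on, a {\em compact contact groupoid} is understood to be source-connected and co-orientable. The second assumption can always be achieved by passing to the action groupoid on a double cover of the base. We refer to \cite{ASS,CS} for the basics of contact groupoids.

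\section{Contact groupoids and integral projective orbifolds}\label{sec:orbit}

This section sets up notation and adapts known results on proper symplectic groupoids to the contact setting. The main references are \cite{zung,PMCT3}; for integral projective structures, see \cite{SS}.

\subsection{Integral projective orbifolds}
Fix a lattice $V$ of rank $n+1$. Set $E := \Hom(V,\R)$ and $\Sph(E) := (E \smallsetminus \{0\})/\R^+$.

\begin{defn}
An {\bf integral projective orbifold} is an effective orbifold with an atlas modelled on $\Sph(E)$, whose local groups and changes of charts are given by elements of $\GL(V)$.
\end{defn}

Let $B$ be a compact connected integral projective orbifold. Like any orbifold with a geometric structure, it is developable (see \cite[Chapter 13]{thurston}). Thus $B = \tB/\Gamma$, where the discrete group $\Gamma$ acts effectively, properly and cocompactly on a simply connected manifold $\tB$. There are a {\bf holonomy} representation $\Gamma \to \GL(V)$ and an equivariant local diffeomorphism $\dev : \tB \to \Sph(E)$. The holonomy is injective on each stabilizer $\Gamma_b$. We also use the cone
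$$ \tC := \{(b,\xi) \in \tB \times E \mid \xi \text{ lies on the ray } \dev(b)\}, $$
and denote its projection to $E$ by $\dev$ as well.

\begin{defn}
A {\bf polynomial on $B$} is a $\Gamma$-invariant homogeneous polynomial $P : E \to \R$. Its {\bf zero set} is the image in $B$ of $\{P \circ \dev = 0\} \subset \tC$. The {\bf singular locus} of $B$ is the image of $\{b \mid \Gamma_b \neq 1\}$. We say that $B$ is a {\bf reflection orbifold} if each $\Gamma_b$ is generated by reflections.
\end{defn}

A reflection in $\GL(V)$ acts on $E$ by
\begin{equation}\label{eq:reflection}
\xi \mapsto \xi - \langle \xi, v \rangle a,
\end{equation}
where $v \in V$ is primitive, $a \in V^*$ and $\langle a,v \rangle = 2$. We call $\pm v$ its {\bf normals}. Distinct reflections may have the same normals.

\begin{lemma}\label{lemma:walls}
Let $\mathcal{R} \subset \GL(V)$ be a set of reflections that is invariant under conjugation by its elements, and suppose that its set of normals $\Delta$ is finite. Then $\Delta$ is a reduced root system in its real span $V_1$. Its Weyl group is generated by the restrictions to $V_1$ of the elements of $\mathcal{R}$.
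\end{lemma}

\begin{proof}
The reflection \eqref{eq:reflection} acts on $V$ by $w \mapsto w - \langle a,w \rangle v$. If it lies in $\mathcal{R}$, it permutes $\Delta$. The numbers $\langle a,w\rangle$ are integers and the elements of $\Delta$ are primitive.
\end{proof}

The {\bf chambers} of $\Delta$ are the components of the complement in $E$ of the hyperplanes $v^{\perp}$, $v \in \Delta$. We allow $\Delta$ to be empty.

\subsection{The orbit space of a compact contact groupoid}\label{subsec:orbit}
Let $G \tto M$ be a compact contact groupoid. By \cite[Section 1.3]{ASS}, it has a contact form that is multiplicative up to a homomorphism $G \to \{\pm 1\}$. This homomorphism is trivial because the source fibers are connected. So we fix a contact form $\alpha$ whose pullback by the multiplication is $\mathrm{pr}_1^*\alpha + \mathrm{pr}_2^*\alpha$.

The {\bf symplectization} of $G$ is the product groupoid
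$$ \G := G \times \R^+ \tto M \times \R^+, $$
with the multiplicative 1-form $\Theta := r\alpha$, where $r$ is the coordinate on $\R^+$. Then $(\G, d\Theta)$ is a symplectic groupoid whose source map is proper and has connected fibers.

Let $x \in M \times \R^+$. Denote its isotropy group by $K = \G_x$, the identity component of $K$ by $K^0$, and set $Q := s^{-1}(x)$. Let $\lambda_x \in \kk^*$ be the restriction of $\Theta$ to the Lie algebra of $K$. By multiplicativity, $\lambda_x$ is $K$-invariant. For the same reason, $\Theta|_Q$ is invariant under the principal right $K$-action, and takes the value $\lambda_x(v)$ on the generator of $v \in \kk$. Moreover $\lambda_x \neq 0$, since along the units the Reeb vector field of $\alpha$ is tangent to the isotropy groups (see \cite[Sections 1.3 and 4.2]{ASS}).

The next statement combines Zung's linearization theorem \cite{zung} with the normal form for free Hamiltonian actions; see \cite[Sections 2.1 and 2.2]{PMCT3}. We have translated the moment map by $\lambda_x$.

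\begin{thm}[Local normal form]\label{thm:normal_form}
There is a transversal to the orbit of $x$ that is identified with a $K$-invariant ball $U \subset \kk^*$ centered at $\lambda_x$, in such a way that $\G|_U$ is the coadjoint action groupoid. Moreover, there is a $K$-equivariant identification $s^{-1}(U) \cong Q \times U$ under which $s$ is the second projection and
\begin{equation}\label{eq:coupling}
d\Theta = d\big(\Theta|_Q + \langle y - \lambda_x, \vartheta \rangle\big), \qquad y \in U,
\end{equation}
where $\vartheta$ is a principal connection on $Q$.
\end{thm}

Choose a maximal torus $T \subset K$, and view $\ft^*$ as the $T$-fixed subspace of $\kk^*$. The two primitives in \eqref{eq:coupling} agree on $Q \times \{\lambda_x\}$, so they differ by an exact form. Integrating them over the orbits of the circle subgroups of $T$ gives
\begin{equation}\label{eq:lambda}
\lambda_y|_{\ft} = y \qquad \text{for all } y \in U \cap \ft^*.
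\end{equation}

The sets $U \cap \ft^*$, with the image of the normalizer $N_K(T)$ in $\GL(\ft^*)$ as local group, are the charts of an effective orbifold structure on the orbit space $(M/G) \times \R^+$ of $\G$ (see \cite[Theorem 1]{PMCT3}). Conjugation by arrows identifies maximal tori, preserving the lattices $\ker(\exp) \subset \ft$ and the functionals $\lambda_y$. By \eqref{eq:lambda}, the changes of charts are therefore linear and preserve these lattices. Since $\Theta$ is homogeneous, $\R^+$ acts in the charts by scalar multiplication. Hence the charts descend to $M/G$.

\begin{defn}
The {\bf orbit space} of $G$ is $B := M/G$, with the integral projective structure just described.
\end{defn}

A point of $\tC$ over the orbit of $x$ identifies $\ft^*$ with $E$ and $\ker(\exp)$ with $V$, up to the action of $N_K(T)$. We use these identifications without comment. The stabilizer of such a point in $\Gamma$ contains the Weyl group of $K^0$, and equals it if $K$ is connected. We call the reflections in these Weyl groups {\bf root reflections}. They form a conjugation invariant subset of $\Gamma$. A point is {\bf regular} if $K^0 = T$, and $G$ is {\bf regular} if all points are.

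\section{The volume polynomial}\label{sec:volume}

Throughout this section $G$ is a compact contact groupoid with orbit space $B$, and the notation is that of Section \ref{subsec:orbit}. Let $2m = \dim M - n$ be the dimension of the regular orbits. The induced Jacobi bracket vanishes exactly when $m = 0$.

\subsection{Factorization}
For a regular point $y$, the form $d\Theta$ induces a symplectic form $\omega_y$ on the closed connected manifold
$$ X_y := s^{-1}(y)/\G_y^0, $$
which is a finite cover of the orbit of $y$. The group $\pi_0(\G_y)$ acts freely on $X_y$ and preserves $\omega_y$. The polynomial behavior in the next result is a case of the Duistermaat--Heckman theory of \cite{PMCT3}. We give a proof because we need homogeneity and the factorization.

\begin{prop}\label{prop:volume}
There is a homogeneous polynomial $p$ of degree $m$ on $E$, invariant under $\Gamma$ up to sign, such that $|p(\dev y)|$ is the symplectic volume of $X_y$ for all regular $y \in \tC$. The set $\Delta$ of normals of the holonomies of root reflections is finite, and
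\begin{equation}\label{eq:factor}
p(\xi) = q(\xi) \prod_{v \in \Delta^+} \langle \xi, v \rangle,
\end{equation}
where $\Delta^+$ is a positive system and the polynomial $q$ has no zeros on $\dev(\tC)$.
\end{prop}

\begin{proof}
We work first in the normal form at $x$. Let $c : \ft^* \to H^2(Q/T;\R)$ be the characteristic map of the principal $T$-bundle $Q \to Q/T$. Thus $c(\xi)$ is represented by $d\theta$, for any $T$-invariant 1-form $\theta$ on $Q$ that takes the value $\langle \xi,v \rangle$ on the generator of each $v \in \ft$. By \eqref{eq:coupling}, for regular $y \in U \cap \ft^*$ we have $X_y \cong Q/T$ and $[\omega_y] = c(y)$. Hence the volume of $X_y$ is $|p_x(y)|$, where
$$ p_x(\xi) := \frac{1}{m!} \int_{Q/T} c(\xi)^m . $$
Regular points are dense, so the polynomials coming from overlapping charts agree up to sign. As $\tC$ is connected, they all equal $\pm p$ for a single polynomial $p$. The volume depends only on the orbit, so $p$ is $\Gamma$-invariant up to sign.

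A reflection in the Weyl group of $K^0$ acts on $Q/T$, compatibly with $c$, and reverses the orientation. Therefore
\begin{equation}\label{eq:local_factor}
p_x(\xi) = q_x(\xi) \prod_{j=1}^k \langle \xi, w_j \rangle,
\end{equation}
where $q_x$ is a polynomial and $w_1,\dots,w_k$ are the positive coroots of $K^0$. The class $c(\lambda_x)$ is the pullback of the symplectic class of $Q/K^0$, a finite cover of the orbit of $x$ of dimension $2(m-k)$. Integrating over the fibers $K^0/T$, we get
$$ p_x(\lambda_x + \epsilon \eta) = \pm \epsilon^k \, \mathrm{vol}(Q/K^0) \int_{K^0/T} \frac{c(\eta)^k}{k!} + O(\epsilon^{k+1}). $$
For generic $\eta$, the last integral is the volume of a coadjoint orbit up to sign, so it is not zero. Since $\langle \lambda_x, w_j \rangle = 0$ for all $j$, it follows that $q_x(\lambda_x) \neq 0$.

By \eqref{eq:local_factor}, every element of $\Delta$ divides $p$. Hence $\Delta$ is finite, it is a root system by Lemma \ref{lemma:walls}, and \eqref{eq:factor} defines a polynomial $q$. Each $w_j$ is a multiple of an element of $\Delta$, so $q$ divides $q_x$. Thus $q(\lambda_x) \neq 0$ for every $x$.
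\end{proof}

\subsection{The case in which $q$ is constant}

\begin{thm}\label{thm:split}
Suppose that the polynomial $q$ in \eqref{eq:factor} is constant. Then
\begin{enumerate}[leftmargin=*]
\item\label{it:todd} $X_y$ has Todd genus one for every regular $y$,
\item\label{it:conn} all isotropy groups of $G$ are connected, and
\item\label{it:betti} if the source fibers of $G$ have first Betti number zero, then the holonomy of $B$ has finite image.
\end{enumerate}
\end{thm}

\begin{proof}
By hypothesis, $|\Delta^+| = m$. Fix a component $\tC_0$ of the set of regular points of $\tC$. Since $p \circ \dev$ has no zeros on $\tC_0$, the set $\dev(\tC_0)$ lies in a chamber $\cc$ of $\Delta$.

Consider the manifold $X_y$, together with the map $c : E \to H^2(X_y;\R)$ and the homotopy class of almost complex structures determined by $\omega_y$. By Theorem \ref{thm:normal_form}, up to diffeomorphism this triple is locally constant in $y \in \tC_0$, and hence constant. We denote it by $X$. We orient $X$ by its almost complex structure, and choose the sign of $p$ so that $p(\xi) = \int_X c(\xi)^m/m!$. Then $p > 0$ on $\cc$. We extend $c$ multiplicatively to formal power series in the elements of $E$.

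\smallskip
\noindent{\em Step 1: each wall of $\cc$ gives a fibration of $X$ by 2-spheres.}
Call a root reflection {\em adjacent} if it is the root reflection at a boundary point of $\tC_0$ whose isotropy group has semisimple rank one. The points of semisimple rank at least two form a set of codimension at least two. So any two components of the regular set are joined by a path that meets the non-regular set transversally, at finitely many points of semisimple rank one. It follows that the group generated by the adjacent reflections acts transitively on these components. Every root reflection occurs at some point of semisimple rank one, so this group contains all root reflections.

The holonomies of adjacent reflections are reflections in walls of $\cc$. By the above and Lemma \ref{lemma:walls}, their restrictions to the span $V_1$ of $\Delta$ generate the Weyl group of $\Delta$. No proper subset of the simple reflections does so. Hence every wall of $\cc$ occurs.

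For the $i$th wall of $\cc$, choose a corresponding boundary point $x_i$ of $\tC_0$. Let $a_i \in V^*$ and $v_i \in V$ be the root and the coroot of its isotropy group, with $v_i$ positive on $\cc$, and let $s_i$ be the reflection $\xi \mapsto \xi - \langle \xi,v_i\rangle a_i$. The normal form at $x_i$ exhibits $X$ as a bundle
$$ \pi_i : X \cong Q/T \to Q/K^0 =: X_i $$
with fiber $K^0/T \cong S^2$. By \eqref{eq:coupling}, for $y \in \tC_0$ close to $x_i$, the fibers are $\omega_y$-symplectic and their orthogonal is the horizontal distribution of $\vartheta$. On that distribution, $\omega_y$ is close to the pullback of the symplectic form of $X_i$. Hence $TX \cong \pi_i^*TX_i \oplus \ker d\pi_i$ as complex vector bundles. The class $c(\xi)$ has degree $\langle \xi,v_i \rangle$ on the fibers, and $c_1(\ker d\pi_i) = c(a_i)$. Therefore
\begin{equation}\label{eq:todd}
\Td(X) = \pi_i^*\Td(X_i) \cdot c\Big(\frac{a_i}{1-e^{-a_i}}\Big).
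\end{equation}
If $f$ is $s_i$-invariant, then $c(f)$ is a characteristic class of $Q \to X_i$, so it is pulled back from $X_i$. Writing a general $f$ as $f_0 + a_if_1$, with $f_0$ and $f_1$ invariant, we obtain
\begin{equation}\label{eq:demazure}
\pi_i^*\pi_{i*}\,c(f) = c(\partial_i f), \qquad \partial_i f := \frac{f - s_if}{a_i}.
\end{equation}

The integers $\langle a_i,v_j \rangle$ form a Cartan matrix of finite type, since on $V_1$ the $s_i$ are the simple reflections of a finite reflection group. So the $a_i$ and $v_i$ are the simple roots and coroots of a root datum on $V$. Its Weyl group $W = \langle s_i \rangle$ has the same $m$ reflecting hyperplanes as $\Delta$. Let $\rho \in E$ be half the sum of its positive roots. Then $\langle \rho,v_i \rangle = 1$ for all $i$, so $\rho \in \cc$.

\smallskip
\noindent{\em Step 2: the Todd genus of $X$ equals $p(\rho)$.}
Consider the polynomial
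$$ \chi(\xi) := \int_X e^{c(\xi - \rho)}\Td(X). $$
It has degree $m$ and leading term $p$. We have
$$ e^{\xi-\rho}\frac{a_i}{1-e^{-a_i}} = e^{\xi} \cdot \frac{a_i\, e^{-(\rho - a_i/2)}}{e^{a_i/2}-e^{-a_i/2}}, $$
and the second factor on the right is $s_i$-invariant. Since $\partial_i e^{s_i\xi} = -\partial_i e^{\xi}$, equations \eqref{eq:todd} and \eqref{eq:demazure} give $\chi(s_i\xi) = -\chi(\xi)$. Hence $\chi$ vanishes on the $m$ reflecting hyperplanes of $W$, so that $\chi = p$. Evaluating at $\rho$ proves the claim. In particular, $p(\rho)$ is a positive integer.

\smallskip
\noindent{\em Step 3: $p(\rho)$ divides one.}
Let $s_{i_1}\cdots s_{i_m}$ be a reduced expression of the longest element of $W$. Let $Z_0$ be a point and let $\epsilon_0 : Z_0 \to X$ be any map. Inductively, set
$$ Z_k := \{(z,x) \in Z_{k-1} \times X \mid \pi_{i_k}(\epsilon_{k-1}(z)) = \pi_{i_k}(x)\}, \qquad \epsilon_k(z,x) := x. $$
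Then $Z_k \to Z_{k-1}$ is an oriented $S^2$-bundle, so $Z_m$ is a closed oriented manifold of dimension $2m$. Applying \eqref{eq:demazure} $m$ times, we find
$$ \deg(\epsilon_m)\, p(\rho) = \int_{Z_m} \epsilon_m^*\,\frac{c(\rho)^m}{m!} = \partial_{i_1}\cdots\partial_{i_m}\frac{\rho^m}{m!}. $$
By \cite{BGG}, $\partial_{i_1}\cdots\partial_{i_m} f = \big(\sum_{w \in W}\det(w)\,wf\big)/\prod_{a>0}a$. Taking terms of degree $m$ in the Weyl denominator formula
$$ \sum_{w \in W} \det(w) e^{w\rho} = \prod_{a>0}(e^{a/2}-e^{-a/2}), $$
we conclude that $\deg(\epsilon_m)\,p(\rho) = 1$. By Step 2, both factors equal one. This proves \eqref{it:todd}.

\smallskip
\noindent{\em Step 4: isotropy groups and source fibers.}
The Todd genus is an integer and is multiplicative in finite covers. So $\pi_0(\G_y)$, which acts freely and symplectically on $X_y$, is trivial for all regular $y$.

Now let $x$ be any point and let $K = \G_x$. The normalizer in $K$ of $T$ and of a positive system of roots of $K^0$ meets every component of $K$. It fixes the point $y = \lambda_x + \epsilon\rho_K$, where $\rho_K$ is half the sum of these roots. This point is regular for small $\epsilon > 0$. So the connected group $\G_y = K_y$ meets every component of $K$, which proves \eqref{it:conn}.

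Finally, let $\xi \in E$ annihilate $V_1$. Then $c(\xi)$ is pulled back from every $X_i$, so $\epsilon_k^*c(\xi) = 0$ by induction on $k$. As $\epsilon_m$ has degree one, $c(\xi) = 0$. For regular $y$, there is an exact sequence
\begin{equation}\label{eq:gysin}
0 \to H^1(X_y;\R) \to H^1(s^{-1}(y);\R) \to E \xrightarrow{c} H^2(X_y;\R).
\end{equation}
Under the hypothesis of \eqref{it:betti}, $c$ is therefore injective, and so $V_1 = V_\R$. The holonomy permutes the finite spanning set $\Delta$, so its image is finite.
\end{proof}

\section{Constructions of compact contact groupoids}\label{sec:constructions}

In this section $B = \tB/\Gamma$ is a compact connected integral projective orbifold. We show that each of the conditions (R) and (P) of the Introduction makes $B$ an orbit space.

\subsection{Reflection orbifolds}
Let $K$ be a compact connected Lie group. The coadjoint action groupoid $T^*K = K \times \kk^*$ carries the multiplicative Liouville form $\langle \eta, g^{-1}dg \rangle$. Its quotient $\Sph(T^*K) \tto \Sph(\kk^*)$ is a compact contact groupoid (see \cite[Section 5.2]{ASS}). The orbit space is $\Sph(\ft^*)$ modulo the Weyl group. These groupoids are our local models.

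\begin{prop}\label{prop:R}
If $B$ satisfies {\rm (R)}, then it is the orbit space of a compact contact groupoid.
\end{prop}

\begin{proof}
Let $P$ be a polynomial whose zero set is the singular locus. Let $\Delta$ be the set of normals of the holonomies of all reflections in the groups $\Gamma_b$. Each $v \in \Delta$ divides $P$, because $P$ vanishes on an open subset of $v^\perp$. So $\Delta$ is finite, and it is a root system by Lemma \ref{lemma:walls}. Moreover, $\dev^{-1}(v^\perp)$ consists of points with non-trivial stabilizer. Hence, for each $b \in \tB$, the reflecting hyperplanes of $\Gamma_b$ are {\em exactly} the hyperplanes $v^\perp$, $v \in \Delta$, that contain $\dev(b)$.

Let $D \subset \tB$ be the closure of a component of the set on which $\Gamma$ acts freely, and let $\Gamma_D$ be its stabilizer. Then $D$ develops into a closed chamber $\bar{\cc}$ of $\Delta$. Distinct chambers of $\Gamma_b$ develop into distinct chambers of $\Delta$. So, near any $b \in D$, the set $D$ is a single closed chamber of $\Gamma_b$. It follows that $\dev : D \to \Sph(\bar{\cc})$ is a local homeomorphism, that $\Gamma_D$ acts freely on $D$, and that $D/\Gamma_D \to B$ is open and injective. Its image is closed because the translates of $D$ are locally finite. Thus $D/\Gamma_D \to B$ is a homeomorphism.

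Let $v_i \in \Delta$ be the simple system defined by $\bar{\cc}$. Let $K_1$ be the simply connected compact Lie group with coroot system $\Delta$, with a fixed pinning and maximal torus $T_1$. The inclusion $\Delta \subset V$ gives a homomorphism $T_1 \to T := V_\R/V$. A {\em lift} is a tuple $\ba = (a_i)$ in $V^*$ whose restrictions to the span of $\Delta$ are the simple roots of $K_1$. Lifts exist by \eqref{eq:reflection}.

A lift defines a homomorphism from $T$ to the adjoint torus of $K_1$. This gives an action of $T$ on $K_1$ that extends conjugation by $T_1$. Set
$$ K_{\ba} := (K_1 \rtimes T)/T_1, $$
where $T_1$ is embedded antidiagonally. This is a compact connected Lie group with maximal torus $T$, simple roots $a_i$, simple coroots $v_i$ and closed Weyl chamber $\bar{\cc}$.

We compare the groupoids $T^*K_{\ba}$ for different lifts. Given a set of indices $I$, let
$$ \cc_I := \{\xi \in \bar{\cc} \mid \langle \xi,v_j \rangle > 0 \text{ for all } j \notin I\}. $$
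Let $L \subset K_{\ba}$ and $L_1 \subset K_1$ be the Levi subgroups given by $I$, and let $U_I := L \cdot \cc_I \subset \mathfrak{l}^*$. The map $(k_1,k_2,y) \mapsto (k_1k_2^{-1}, k_2 \cdot y)$ induces an isomorphism
\begin{equation}\label{eq:levi}
(K_{\ba} \times K_{\ba} \times U_I)/L \ \cong\ T^*K_{\ba}|_{K_{\ba} \cdot \cc_I}.
\end{equation}
It pulls the Liouville form back to $\langle y, \vartheta_1 - \vartheta_2 \rangle$, where $\vartheta$ is the $\mathfrak{l}$-component of $k^{-1}dk$ and the subscript indicates the factor. The group $L = (L_1 \rtimes T)/T_1$ depends only on $(a_i)_{i \in I}$. The principal $L$-bundle $K_{\ba} = K_1 \times_{L_1} L$ and its connection $\vartheta$ are induced from $K_1 \to K_1/L_1$.

Consequently, if two lifts agree on $I$, then \eqref{eq:levi} gives an $\R^+$-equivariant isomorphism of the two groupoids over $\cc_I$ that preserves the Liouville forms. Over the open chamber, it is the identity of $((K_1 \times_{T_1} T)^2/T) \times \cc_{\varnothing}$. By density, this property determines it.

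For $b \in D$, let $I(b)$ index the walls of $\bar{\cc}$ that contain $\dev(b)$. Choose a lift $\ba(b)$ such that, for each $i \in I(b)$, the reflection \eqref{eq:reflection} defined by $(v_i,a_i)$ is the holonomy of an element of $\Gamma_b$. The same lift has this property at all points of a small neighborhood $O_b \subset D$, which $\dev$ identifies with an open subset of $\Sph(\bar{\cc})$. Let $G_b$ be the part of $\Sph(T^*K_{\ba(b)})$ that lies over $O_b$.

At a point $b'' \in O_b \cap O_{b'}$, the lifts $\ba(b)$ and $\ba(b')$ agree on $I(b'')$. So the above isomorphisms identify $G_b$ and $G_{b'}$ over $O_b \cap O_{b'}$. They satisfy the cocycle condition by density. Gluing, we obtain a source-connected contact groupoid $G_D$, with a co-oriented contact structure and a proper map to its orbit space $D$.

Each $\gamma \in \Gamma_D$ acts on $T$ and permutes the $v_i$. So it acts on $K_1$ by a pinned automorphism, and induces isomorphisms $K_{\ba} \to K_{\gamma\ba}$. These define an action of $\Gamma_D$ on $G_D$ that preserves the co-oriented contact structure. The action is free, proper and cocompact, because it is so on $D$. Thus $G_D/\Gamma_D$ is a compact contact groupoid. The local group of its orbit space at $b$ is generated by the reflections $(v_i,a_i)$ with $i \in I(b)$, so it equals $\Gamma_b$. Hence its charts are those of $B$.
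\end{proof}

\subsection{Equivariant pencils}
We use the following fact from Berezin--Toeplitz quantization (see \cite{BMS} for scalar symbols, and \cite[Theorem 7.4.1]{MM} in general). Let $\mathcal{L}$ be a prequantum line bundle on a compact K\"ahler manifold $Y$, and let $\mathcal{E}$ be a holomorphic Hermitian vector bundle on $Y$. Let $\Pi_l$ be the orthogonal projection of the $L^2$-sections of $\mathcal{L}^l \otimes \mathcal{E}$ onto the space $\mathcal{H}_l$ of holomorphic ones. For a smooth section $a$ of $\End(\mathcal{E})$, set $\mathsf{T}_l(a) := \Pi_l \circ a \in \End(\mathcal{H}_l)$. Then, for any two such sections,
\begin{equation}\label{eq:toeplitz}
\|\mathsf{T}_l(a)\mathsf{T}_l(a') - \mathsf{T}_l(aa')\| \to 0 \qquad \text{as } l \to \infty.
\end{equation}

\begin{thm}\label{thm:pencil}
Let $N \geq 2$, and let $P$ be a homogeneous polynomial of degree $d \geq 1$ on $\C^N$ with no zeros on a compact set $\mathcal{K}$. There exist a non-zero finite dimensional algebraic representation $\mathcal{H}$ of $\SL_N(\C)$ and a linear map $A : \C^N \to \End(\mathcal{H})$ such that
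\begin{itemize}[leftmargin=*]
\item $A(g\xi) = gA(\xi)g^{-1}$ for all $g \in \SL_N(\C)$ that preserve $P$, and
\item $A(\xi)$ is invertible for all $\xi \in \mathcal{K}$.
\end{itemize}
\end{thm}

\begin{proof}
We treat the polynomial as a variable, and first achieve equivariance for the diagonal torus $T \subset \SU(N)$. List all monomials of degree $d$, and write a general form of degree $d$ as
$$ f(\xi) = \sum_{j=1}^r f_j\, \xi_{i(j,1)}\cdots\xi_{i(j,d)}. $$
Let $e_0,\dots,e_{d-1}$ be the standard basis of $\C^d$ and let $\zeta := e^{2\pi \sqrt{-1}/d}$. Define endomorphisms $Z$ and $C_j = C_j(\xi,f)$ of $\C^d$ by $Ze_k = \zeta^ke_k$ and
$$ C_je_{k-1} = \xi_{i(j,k)}e_k \quad (1 \leq k < d), \qquad C_je_{d-1} = f_j\,\xi_{i(j,d)}e_0. $$
On $\mathbb{E} := (\C^d)^{\otimes r}$, set
$$ a(\xi,f) := \sum_{j=1}^r x_j, \qquad x_j := Z^{\otimes(j-1)} \otimes C_j \otimes 1^{\otimes(r-j)}. $$
This is linear in $\xi$ and polynomial in $f$. We have $x_kx_j = \zeta x_jx_k$ for $j<k$. Since $\zeta$ is a primitive $d$th root of unity, the $q$-binomial theorem gives
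\begin{equation}\label{eq:clifford}
a(\xi,f)^d = \sum_j x_j^d = f(\xi)\,\mathrm{id}.
\end{equation}
Let $t \in T$ act on the vector $e_k$ of the $j$th factor of $\mathbb{E}$ by the scalar $t_{i(j,1)}\cdots t_{i(j,k)}$. With the usual action $tf := f \circ t^{-1}$ on forms, the definition of $C_j$ shows that
\begin{equation}\label{eq:torus}
a(t\xi,tf) = t\,a(\xi,f)\,t^{-1}.
\end{equation}

Let $Y := \SU(N)/T$, with an invariant K\"ahler structure and a homogeneous prequantum line bundle $\mathcal{L}$. The bundle $\mathcal{E} := \SU(N) \times_T \mathbb{E}$ is a sum of homogeneous line bundles, so it has invariant holomorphic and Hermitian structures. By \eqref{eq:torus}, the function
$$ a_{\xi,f}(k) := a(k^{-1}\xi,k^{-1}f), \qquad k \in \SU(N), $$
defines a smooth section of $\End(\mathcal{E})$. By \eqref{eq:clifford}, its $d$th power is the {\em constant} $f(\xi)$.

Set $A_l(\xi,f) := \mathsf{T}_l(a_{\xi,f})$. This is complex linear in $\xi$ and a complex polynomial in $f$. Since $\Pi_l$ commutes with $\SU(N)$,
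$$ A_l(g\xi,gf) = gA_l(\xi,f)g^{-1} $$
for all $g \in \SU(N)$. The representation on $\mathcal{H}_l$ extends to $\SL_N(\C)$ and both sides are holomorphic in $g$. So the identity holds for all $g \in \SL_N(\C)$. In particular, $A_l(\cdot,P)$ has the first property in the statement.

For $\xi \in \mathcal{K}$ and $j \leq d$, the sections $a_{\xi,P}^j$ lie in a bounded subset of a finite dimensional space. On such a set, \eqref{eq:toeplitz} holds uniformly by bilinearity. Also $\|\mathsf{T}_l(a)\| \leq \sup|a|$. Hence
$$ \|A_l(\xi,P)^d - P(\xi)\,\mathrm{id}\| \to 0 \qquad \text{uniformly for } \xi \in \mathcal{K}. $$
As $|P|$ is bounded away from zero on $\mathcal{K}$, we may take $\mathcal{H} = \mathcal{H}_l$ and $A = A_l(\cdot,P)$ for any large $l$.
\end{proof}

\begin{cor}\label{cor:beta}
Suppose that $B$ satisfies {\rm (P)}. Then there exist a non-zero lattice $F$ with a $\Gamma$-action and an equivariant alternating bilinear map $\beta : F \times F \to V$ such that
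\begin{equation}\label{eq:fat}
\begin{split}
&\xi \circ \beta \text{ is non-degenerate for all } \xi \in \dev(\tC), \text{ and}\\
&\xi \circ \beta \neq 0 \text{ for all } \xi \in E \smallsetminus \{0\}.
\end{split}
\end{equation}
\end{cor}

\begin{proof}
Since $B$ is compact, $\dev(\tC) = \R^+\,\Gamma\,\mathcal{K}$ for a compact set $\mathcal{K} \subset E$. Let $\Gamma$ act on $V^* \oplus \Z \cong \Z^N$ by $\gamma \oplus \det\gamma$, and so through $\SL_N(\Z)$. Extend the polynomial in (P) so that it does not depend on the last coordinate, and apply Theorem \ref{thm:pencil}.

The representation $\mathcal{H}$ is the complexification of an $\SL_N(\Z)$-invariant lattice $\mathcal{H}_\Z$. So its underlying real space is $(F_0)_\R$, where $F_0 := \mathcal{H}_\Z \oplus \sqrt{-1}\,\mathcal{H}_\Z$. We obtain a $\Gamma$-equivariant real linear map $A : E \to \End((F_0)_\R)$ that is invertible on $\mathcal{K}$. Equivariance is a system of rational linear equations, and invertibility on $\mathcal{K}$ is an open condition. After perturbing and rescaling, we may thus assume that $A(V^*) \subset \End(F_0)$. By linearity and equivariance, $A$ is invertible on all of $\dev(\tC)$.

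We may also assume that $A$ is injective. Indeed, we can replace $F_0$ by $F_0 \oplus (V^* \otimes F_0)$, and $A(\xi)$ by
$$ (u,w) \mapsto \big(A(\xi)u,\ \xi \otimes u + (1 \otimes A(\xi))w\big). $$
Now set $F := F_0 \oplus F_0^*$, and define $\beta$ by
\[ \langle \xi, \beta((u,\varphi),(u',\varphi')) \rangle = \varphi'(A(\xi)u) - \varphi(A(\xi)u'). \qedhere \]
\end{proof}

\subsection{Orbifolds with a nowhere vanishing polynomial}

\begin{prop}\label{prop:P}
If $B$ satisfies {\rm (P)}, then it is the orbit space of a regular compact contact groupoid with non-zero Jacobi bracket, whose source fibers have first Betti number zero.
\end{prop}

\begin{proof}
Corollary \ref{cor:beta} and Lemma \ref{lemma:free} provide the following data:
\begin{itemize}[leftmargin=*]
\item a finite group $\Psi$, acting trivially on $V$ and on $\tB$;
\item a $(\Gamma \times \Psi)$-lattice $F \neq 0$ with $F^\Psi = 0$, and an equivariant alternating map $\beta : F \times F \to V$ satisfying \eqref{eq:fat};
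\item a subgroup $\Xi \subset F \rtimes (\Gamma \times \Psi)$ of finite index that surjects onto $\Gamma \times \Psi$ and acts freely on $F_\R \times \tB$.
\end{itemize}
Let $T := V_\R/V$. Since $\beta(F,F) \subset V$, the formula
$$ (w,\gamma)\cdot(t,u) := (\gamma t + \beta(w,\gamma u),\ \gamma u + w) $$
defines an action of $F \rtimes (\Gamma \times \Psi)$ on $T \times F_\R$. The $V_\R$-valued connection form $\vartheta := dt - \beta(u,du)$ satisfies $(w,\gamma)^*\vartheta = \gamma\vartheta$. Its curvature is the constant 2-form $-2\beta$.

Let $\Xi_0$ be the kernel of $\Xi \to \Gamma$. It acts freely, properly and cocompactly on $F_\R$, with linear parts given by $\Psi$. So $S := F_\R/\Xi_0$ is a closed flat manifold with $H^1(S;\R) = 0$, and
$$ Q := (T \times F_\R)/\Xi_0 \to S $$
is a connected principal $T$-bundle with connection $\vartheta$. For $\xi \neq 0$, the form $\langle \xi,d\vartheta \rangle$ on $S$ is parallel and non-zero, so it is not exact. The exact sequence \eqref{eq:gysin} for this bundle gives $H^1(Q;\R) = 0$. The group $\Gamma = \Xi/\Xi_0$ acts on $Q$ and on $S$, and its action on $S \times \tB$ is free.

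Choose a $\Gamma$-equivariant section of the $\R^+$-bundle $\tC \to \tB$, and view it as an equivariant map $\xi : \tB \to E$. Consider the product of the gauge groupoid of $Q$ with $\tB$,
$$ \tilde{G} := \big((Q \times Q)/T\big) \times \tB \tto S \times \tB, $$
with the 1-form $\alpha := \langle \xi, \vartheta_1 - \vartheta_2 \rangle$. This form is multiplicative and $\Gamma$-invariant. On $\tilde{G} \times \R^+$,
$$ d(r\alpha) = \langle d(r\xi) \wedge (\vartheta_1 - \vartheta_2) \rangle + r\langle \xi,d\vartheta_1 \rangle - r\langle \xi,d\vartheta_2 \rangle. $$
The map $r\xi : \tB \times \R^+ \to E$ is a local diffeomorphism. So the first term pairs the directions of $\tB \times \R^+$ and of $T$ non-degenerately. By \eqref{eq:fat}, the other two terms are non-degenerate on the horizontal lift of $T(S \times S)$. Thus $d(r\alpha)$ is symplectic, and $\alpha$ is a contact form.

The quotient $G := \tilde{G}/\Gamma$ is a compact contact groupoid with source fibers diffeomorphic to $Q$. Its isotropy groups over $b$ are extensions of $\Gamma_b$ by $T$, and $\alpha$ restricts to $\xi(b)$ on their Lie algebras. So $G$ is regular and its orbit space is $B$, with the given integral projective structure. Its orbits have dimension $\dim S > 0$, so the bracket is not zero.
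\end{proof}

\section{The orbit spaces of compact contact groupoids}\label{sec:main}

We can now prove the Main Result. By our conventions, the groupoids below are source-connected and co-orientable.

\begin{thm}\label{thm:main}
Let $B$ be a compact connected integral projective orbifold. Then $B$ is the orbit space of a compact contact groupoid if and only if it satisfies {\rm (P)} or {\rm (R)}. Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $B$ satisfies {\rm (P)};
\item $B$ is the orbit space of a compact contact groupoid whose source fibers have first Betti number zero;
\item $B$ is the orbit space of a regular compact contact groupoid with non-zero Jacobi bracket.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions \ref{prop:R} and \ref{prop:P} show that each of (R) and (P) is sufficient, and that (i) implies (ii) and (iii).

Conversely, let $G$ be a compact contact groupoid with orbit space $B$, and let $p$ and $q$ be as in Proposition \ref{prop:volume}. Since $\Gamma$ permutes $\Delta$, both $p^2$ and $q^2$ are polynomials on $B$. If $q$ is not constant, then $q^2$ shows that (P) holds.

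Suppose that $q$ is constant. By Theorem \ref{thm:split}, the isotropy groups of $G$ are connected, so the groups $\Gamma_b$ are their Weyl groups. Thus $B$ is a reflection orbifold whose singular locus is the set of non-regular orbits. This is the zero set of $p^2$, by \eqref{eq:local_factor} and because $q_x(\lambda_x) \neq 0$. So (R) holds.

If $G$ is as in (iii), then $\Delta$ is empty and $m>0$, so $q = p$ is not constant and (P) holds. If $G$ is as in (ii) and $q$ is constant, then the holonomy is finite by Theorem \ref{thm:split}. It therefore preserves a positive definite quadratic form, and (P) holds in this case too.
\end{proof}

\begin{cor}\label{cor:none}
Suppose that every polynomial on $B$ is constant. Then $B$ is the orbit space of a compact contact groupoid if and only if it is a manifold. Any such groupoid is a bundle of tori and induces the zero Jacobi bracket.
\end{cor}

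\begin{proof}
Here (P) fails, and (R) holds exactly when the singular locus is empty. Since $p^2$ is constant, $m=0$. So the orbits are points, and the source fibers are the isotropy groups, which are connected and abelian.
\end{proof}

\section{Examples and consequences}\label{sec:examples}

\subsection{Convex orbifolds}
Let $\Omega \subset E$ be an open convex cone that contains no line and is not a product of two cones. Let $\Gamma \subset \GL(V)$ act cocompactly on $\Sph(\Omega)$, and set $B := \Sph(\Omega)/\Gamma$. The cone is {\bf symmetric} if it is homogeneous and self-dual.

\begin{cor}\label{cor:convex}
The orbifold $B$ is the orbit space of a compact contact groupoid with non-zero Jacobi bracket if and only if $\Omega$ is symmetric.
\end{cor}

\begin{proof}
Suppose that $\Omega$ is symmetric. The determinant of the associated Euclidean Jordan algebra is positive on $\Omega$, and it is invariant under the automorphisms of $\Omega$ of determinant $\pm 1$. So (P) holds and Theorem \ref{thm:main} applies.

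If $\Omega$ is not symmetric, a theorem of Benoist \cite{benoist} states that the Zariski closure of $\Gamma$ contains $\SL(E)$. Hence every polynomial on $B$ is constant, and Corollary \ref{cor:none} applies.
\end{proof}

Taking $\Omega$ to be the light cone of an integral Lorentzian form, we get regular Poisson manifolds, integrated by compact contact groupoids, whose leaf spaces are compact hyperbolic orbifolds. Positive definite symmetric or Hermitian matrices give examples of higher rank. The stability theorems of \cite[Section 4.3]{ASS} apply to all of them.

\begin{example}\label{ex:KV}
The Cartan matrix
$$ \begin{pmatrix} 2&-1&-1\\ -2&2&-1\\ -1&-1&2 \end{pmatrix} $$
defines an embedding of the $(3,3,4)$ triangle reflection group in $\GL_3(\Z)$. Kac and Vinberg \cite{KV} showed that it acts cocompactly on the rays of an indecomposable convex cone that is not symmetric. By Corollary \ref{cor:none}, neither the quotient triangle nor the sphere with three cone points that doubly covers it is the orbit space of a compact contact groupoid. The closed surfaces that cover them are orbit spaces, but only of groupoids with zero bracket.
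\end{example}

\subsection{Singular groupoids with infinite holonomy}
The next two examples show that Proposition \ref{prop:R} produces more than the cosphere bundles of compact Lie groups.

\begin{example}
Let $V^* = \Z^2$, with coordinates $(x,z)$, and fix an integer $k \neq 0$. Let $B$ be the half circle of rays in $\{z \geq 0\}$, with local groups at the two ends generated by
$$ (x,z) \mapsto (x,-z) \qquad \text{and} \qquad (x,z) \mapsto (x+kz,-z). $$
The holonomy is infinite dihedral, and the polynomials on $B$ are the multiples of the even powers of $z$. So (R) holds and (P) fails. Thus $B$ is the orbit space of a compact contact groupoid, whose regular leaves are 2-spheres. It is not the orbit space of a regular one, nor of a source-simply connected one.
\end{example}

\begin{example}
Let $\gamma \in \SL_2(\Z)$ have eigenvalues $\mu > 1 > \mu^{-1}$, and let $\gamma \oplus 1$ act on $V^* = \Z^2 \oplus \Z$. In real eigencoordinates it acts by $(x,y,z) \mapsto (\mu x,\mu^{-1}y,z)$. Together with $z \mapsto -z$, it generates a group that acts properly and cocompactly on the rays in
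$$ \{x>0,\ (y,z) \neq (0,0)\}. $$
The quotient $B$ is an annulus with mirror boundary. The polynomial $z^2$ shows that (R) holds, and $x^2y^2+z^4$ shows that (P) holds. So $B$ is the orbit space of both a singular and a regular compact contact groupoid.
\end{example}

\appendix
\section{Free actions on flat manifolds}\label{app:free}

The following lemma is an equivariant variant of the usual construction of flat manifolds with first Betti number zero (cf.\ \cite{HS}). As before, $B = \tB/\Gamma$ is a compact connected integral projective orbifold.

\begin{lemma}\label{lemma:free}
Let $F \neq 0$ be a $\Gamma$-lattice with an equivariant alternating map $\beta : F \times F \to V$ satisfying \eqref{eq:fat}. Then there exist
\begin{itemize}[leftmargin=*]
\item a finite group $\Psi$, which we let act trivially on $V$ and on $\tB$,
\item a $(\Gamma \times \Psi)$-lattice $F' \neq 0$ with $(F')^\Psi = 0$, and an equivariant alternating map $\beta' : F' \times F' \to V$ satisfying \eqref{eq:fat}, and
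\item a subgroup $\Xi \subset F' \rtimes (\Gamma \times \Psi)$ of finite index that surjects onto $\Gamma \times \Psi$ and acts freely on $F'_\R \times \tB$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be a finite non-empty set of primes containing all those that divide the order of some $\Gamma_b$. Set $\ell := 3\prod_{p \in \mathcal{P}}p$, and let $\Phi$ be the image of $\Gamma$ in $\GL((V \oplus F)/\ell)$. By Minkowski's lemma, each $\Gamma_b$ injects into $\Phi$. Let $\Psi := \bigoplus_{p \in \mathcal{P}}(\Z/p)^2$ and $\Gamma^+ := \Gamma \times \Psi$.

Let $g = (\varphi,h) \in \Phi \times \Psi$ be an element of order $p \in \mathcal{P}$. We associate to it a finite $\Gamma^+$-module $A_g$ and a 1-cocycle $z_g : \Gamma^+ \to A_g$, as follows.
\begin{itemize}[leftmargin=*]
\item If $\varphi \neq 1$, then $A_g$ is the augmentation ideal of $\Fp[\Phi]$, and $z_g(\gamma,h') := \bar{\gamma}-1$, where $\bar\gamma$ is the image of $\gamma$ in $\Phi$.
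\item If $\varphi = 1$, then $A_g := \Fp$ is the trivial module, and $z_g$ is given by a homomorphism $\Psi \to \Fp$ that does not vanish on $h$.
\end{itemize}
In both cases $z_g$ factors through $\Phi \times \Psi$, and its restriction to $\langle g \rangle$ is not a coboundary. This is clear in the second case. In the first, suppose that $\varphi - 1 = (\varphi-1)u$ with $u \in A_g$. Then $1-u$ is $\varphi$-invariant and has augmentation one. But every $\varphi$-invariant element of $\Fp[\Phi]$ has augmentation zero.

Choose a surjection $\Psi \to \Z/p$ that vanishes on $h$. Through it, let $\Psi$ act on the cyclotomic integers $R := \Z[\zeta_p]$ by multiplication by powers of $\zeta_p$. Then $R^\Psi = 0$, and $R/(1-\zeta_p) = \Fp$ is a trivial module. Moreover, $F \otimes \Fp[\Phi]$ with the diagonal action is a non-zero free $\Fp[\Phi]$-module. Hence, for large $k$, there is an equivariant surjection
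$$ \kappa_g : F_g := (F \otimes \Z[\Phi] \otimes R)^{\oplus k} \to A_g. $$
Suppose that $\tilde{g} \in \Gamma_b \times \Psi$ maps to $g$, so that $\tilde{g}$ has order $p$. Then
\begin{equation}\label{eq:H1}
H^1(\langle \tilde{g} \rangle, F_g) = 0.
\end{equation}
Indeed, if $\varphi \neq 1$ then $F_g$ is a free $\Z[\langle \tilde{g} \rangle]$-module. If $\varphi = 1$ then $\tilde{g} = (1,h)$ acts trivially on the lattice $F_g$.

Let $F'$, $A$, $\kappa$ and $z$ be the direct sums of the $F_g$, $A_g$, $\kappa_g$ and $z_g$ over all such $g$. Then $F' = F \otimes R'$, where $\Gamma^+$ acts on the lattice $R'$ through a finite group, and $(F')^\Psi = 0$. Let $\beta'$ be the tensor product of $\beta$ with an invariant positive definite integral form on $R'$. It satisfies \eqref{eq:fat}.

Since $z$ is a cocycle and $\kappa$ is onto,
$$ \Xi := \{(w,\gamma) \in F' \rtimes \Gamma^+ \mid \kappa(w) = z(\gamma)\} $$
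is a subgroup of finite index that surjects onto $\Gamma^+$. It acts properly on $F'_\R \times \tB$. If the action were not free, some element $(w,\tilde{g}) \in \Xi$ of prime order $p$ would have a fixed point. Then $\tilde{g}$ would have order $p$ and lie in some $\Gamma_b \times \Psi$, so that $p \in \mathcal{P}$.

Let $g$ be the image of $\tilde{g}$ in $\Phi \times \Psi$, and let $w_g$ be the component of $w$ in $F_g$. Since $(w,\tilde{g})^p = 1$, equation \eqref{eq:H1} gives $w_g = (\tilde{g}-1)u$ for some $u \in F_g$. Hence $z_g(g) = \kappa_g(w_g) = (g-1)\kappa_g(u)$. So $z_g$ is a coboundary on $\langle g \rangle$, which is a contradiction.
\end{proof}

\end{document}
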